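# Full GAGA for valuative compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poineau attached to every variety $X$ over a non-trivially valued field $k$ a canonical compactification $X^\urcorner$ of its analytification, and gave a partial GAGA theorem limited to cohomological degree zero. For complete $k$ we prove the comparison in every degree, without any properness assumption, and obtain an equivalence of derived categories. For arbitrary $k$ we compute the defect exactly. For complete $k$ we also show that $X^\urcorner$ determines $X$, and that boundary-preserving morphisms between compactifications are algebraic.

## 1. Introduction

Let $k$ be a field with a non-trivial absolute value, Archimedean or not, and let $\hat k$ be its completion. A *variety* is a separated $k$-scheme of finite type. We write $X^{\mathrm{an}}$ for the analytification of $X_{\hat k}$.

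### Known results

For proper $X$ and complete $k$, classical GAGA identifies coherent sheaves on $X$ and $X^{\mathrm{an}}$, together with their cohomology [Se; SGA1; Be, §3.4]. Berkovich showed that properness is unnecessary over a trivially valued field [Be, Thm. 3.5.1]. Poineau extended this to the hybrid analytification [P, Thm. 2.43].

In the same paper, Poineau constructed a compact locally ringed space $X^\urcorner$ containing $X^{\mathrm{an}}$ as a dense open subspace. It is functorial for proper morphisms. There is a morphism $\pi\colon X^\urcorner\to X$, and we put $F^\urcorner=\pi^*F$.

His *partial GAGA theorem* [P, Thms. 5.17 and 5.20] states, for complete $k$, that $F\mapsto F^\urcorner$ is an equivalence on coherent sheaves and preserves $H^0$. To my knowledge this is the best previous result. The comparison in higher degrees is asserted to fail in [P, Rem. 5.19], already for $\mathbf A^2$. We show that it always holds.

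### New results

**Theorem A.** *Let $k$ be complete and let $X$ be any variety.*

1. *For every quasi-coherent sheaf $F$ and every $i\ge 0$, the map $H^i(X,F)\to H^i(X^\urcorner,F^\urcorner)$ is an isomorphism.*
2. *The functor $\pi^*\colon D^b_{\mathrm{coh}}(X)\to D^b_{\mathrm{coh}}(X^\urcorner)$ is an equivalence.*

By Serre's criterion, it follows that $X$ is affine if and only if every coherent sheaf on $X^\urcorner$ is acyclic.

For general $k$, put $\Lambda=\hat k/k$. Let $F$ be coherent. Embed $X$ as an open subscheme of a proper variety $Y$, let $I$ be an ideal defining $Y\setminus X$, and extend $F$ to a coherent sheaf $G$ on $Y$. Set
$$H^i_c(X,F;\Lambda)=\varprojlim_m\bigl(H^i(Y,I^mG)\otimes_k\Lambda\bigr).$$
This is the compactly supported coherent cohomology of Deligne and Hartshorne [De, Ha], with coefficients in $\Lambda$. It does not depend on the choices.

**Theorem B.** *For arbitrary $k$, every coherent sheaf $F$ on $X$ and every $i$, there is a natural exact sequence*
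$$0\to H^i(X,F)\to H^i(X^\urcorner,F^\urcorner)\to H^i_c(X,F;\Lambda)\to 0 .$$

For example, $H^n((\mathbf A^n)^\urcorner,\mathcal O)\cong\Lambda^{\mathbf N}$ for $n\geq 1$. Skyscraper sheaves show that Theorem A(1) fails for every non-empty $X$ when $k$ is incomplete.

**Theorem C.** *Let $k$ be complete and let $X,X'$ be varieties. Morphisms below are morphisms of locally $k$-ringed spaces.*

1. *Every morphism $X^\urcorner\to X'$ factors uniquely through $\pi\colon X^\urcorner\to X$. In particular, $X^\urcorner\cong X'^\urcorner$ if and only if $X\cong X'$.*
2. *The map $f\mapsto f^\urcorner$ is a bijection from the proper morphisms $X\to X'$ onto the morphisms $X^\urcorner\to X'^\urcorner$ that send $X^\urcorner\setminus X^{\mathrm{an}}$ into $X'^\urcorner\setminus X'^{\mathrm{an}}$.*

The main tool is a vanishing theorem for local cohomology, Theorem 3.2.

### Relation to [P]

Three statements of [P] need correction. The notation is recalled in §2.

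- Remark 5.19 uses the cover $U_0=\{\mathrm{pr}>0\}$, $U_j=\{|T_j|>1\}$. It asserts that functions on $U_0\cap U_1$ involve only finitely many positive powers of $T_1$. But $U_0\cap U_1$ misses the trivially valued fibre, so every entire function is defined on it. The cocycles exhibited there are therefore coboundaries.
- Theorem 5.17 is stated without completeness, which is necessary already for $X=\operatorname{Spec}k$. Theorem B gives the correct general statement.
- The proof of essential surjectivity in Theorem 5.20 ends with Corollary 5.15, which says that coherent sheaves isomorphic over $\{\mathrm{pr}>0\}$ are isomorphic. A non-trivial line bundle on a smooth affine complex curve is a counterexample, since it is holomorphically trivial.

We use none of these statements. Theorem A(2) needs Poineau's essential surjectivity, so we give a complete proof of it in §4.

## 2. Preliminaries

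### Notation

Let $X^{\mathrm{hyb}}$ be the analytification of $X$ over the Banach ring $(k,\max(|\cdot|_0,|\cdot|))$, where $|\cdot|_0$ is the trivial absolute value. It has maps $\rho\colon X^{\mathrm{hyb}}\to X$ and $\mathrm{pr}\colon X^{\mathrm{hyb}}\to[0,1]$. A point $x$ induces $|\cdot|^{\mathrm{pr}(x)}$ on $k$, with the convention $|\cdot|^0=|\cdot|_0$. Put $F^{\mathrm{hyb}}=\rho^*F$, $X_0=\{\mathrm{pr}=0\}$ and $X_{>0}=\{\mathrm{pr}>0\}$.

The compact set $X^\beth\subset X_0$ consists of the points having a centre on $X$. If $X$ is affine and $z_1,\dots,z_n$ generate $\mathcal O(X)$, then
$$X^\beth=\{\mathrm{pr}=0,\ |z_j|\le1\text{ for all }j\}.$$
On open subsets of $X$, the operation $U\mapsto U^\beth$ commutes with finite unions and intersections. If $X$ is proper, then $X^\beth=X_0$ and $X^{\mathrm{hyb}}$ is compact Hausdorff.

The *flow* sends a seminorm $x$ to its power $x^\alpha$, for $\alpha>0$ with $\alpha\,\mathrm{pr}(x)\le1$. Its orbits are called *trajectories*. Put $X^+=X^{\mathrm{hyb}}\setminus X^\beth$. By definition, $q\colon X^+\to X^\urcorner$ is the quotient by the flow, and $\mathcal O_{X^\urcorner}=q_*\mathcal O_{X^+}$. The morphism $\pi$ is induced by $\rho$.

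**Restriction of a sheaf to a subset always means topological inverse image.** In particular, each subset of $X^{\mathrm{hyb}}$ carries the restriction of $\mathcal O_{X^{\mathrm{hyb}}}$.

### Quoted results

**(H1)** The sheaf $\mathcal O_{X^{\mathrm{hyb}}}$ is coherent with Noetherian stalks, and $\rho$ is flat [P13; LP, Thm. 6.6.5].

**(H2)** Call *Weierstrass compact* a set $\{|f_j|\le r_j\text{ for all }j\}\subset U^{\mathrm{hyb}}$, where $U$ is affine, the finitely many $f_j$ generate $\mathcal O(U)$, and $r_j\ge0$. On such a set, every coherent sheaf is acyclic and is generated by finitely many global sections [LP, Cor. 8.2.16, Thm. 8.3.9]. The case of zero radii follows by passing to the limit.

Bounds on $\mathrm{pr}$ are allowed among the inequalities, because $|a(x)|=|a|^{\mathrm{pr}(x)}$ for $a\in k^\times$. Taking finite presentations gives, for Weierstrass compacts $K'\subset K$ and $\mathcal H$ coherent on $K$,
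$$\mathcal H(K')=\mathcal H(K)\otimes_{\mathcal O(K)}\mathcal O(K').\tag{1}$$

**(H3)** Call *box* a compact set
$$B=\{\varepsilon_1\le\mathrm{pr}\le\varepsilon_2,\ r_j\le|T_j|\le s_j\}\subset(\mathbf A^N)^{\mathrm{hyb}}.$$
By [P13, Cor. 2.8; LP, Cor. 1.4.11], the ring $\mathcal O(B)$ consists of the Laurent series $\sum a_\nu T^\nu$ such that:

- the exponent $\nu_j$ is non-negative whenever $r_j=0$;
- the coefficients lie in $k$ if $\varepsilon_1=0$, and in $\hat k$ otherwise;
- for some box $B'$ that is a neighbourhood of $B$, with bounds $\varepsilon_1',\varepsilon_2'$ on $\mathrm{pr}$,
$$\sum_\nu\max\bigl(|a_\nu|^{\varepsilon_1'},|a_\nu|^{\varepsilon_2'}\bigr)\,\sup_{B'}|T^\nu|<\infty.$$

**(H4)** The flow is continuous and open. Each fibre $\mathrm{pr}^{-1}(\varepsilon)$ with $\varepsilon>0$ is isomorphic to $X^{\mathrm{an}}$ as a locally ringed space. The space $X^\urcorner$ is compact Hausdorff and contains $X^{\mathrm{an}}$ as a dense open subspace. Its structure sheaf is coherent, and $q^{-1}\mathcal O_{X^\urcorner}=\mathcal O_{X^+}$ [P, 2.10, 2.40, 4.19, 4.22, 4.27–4.29]. Hence $\pi$ is flat and $q^{-1}F^\urcorner=F^{\mathrm{hyb}}|_{X^+}$.

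**(H5)** For coherent $F$, one has $H^i(X,F)=H^i(X^{\mathrm{hyb}},F^{\mathrm{hyb}})$ for all $i$ [P, Thm. 2.43].

We also use classical GAGA over $\hat k$, Nagata compactification, and standard sheaf theory [KS, Ch. II]. In particular, sections and coherent sheaves on a compact set extend to a neighbourhood. Coherent sheaves also glue along finite closed covers, since a presentation of the stalk at a point remains a presentation near that point on each closed piece.

### The flow

**Lemma 2.1.** *Let $X$ be open in a proper variety $Y$. There is a continuous function $\varphi\colon Y^{\mathrm{hyb}}\to[0,\infty]$ such that*
$$\varphi(x^\alpha)=\alpha\varphi(x),\qquad\varphi\ge\mathrm{pr},\qquad\varphi^{-1}(0)=X^\beth,\qquad\varphi^{-1}(\infty)=Y^{\mathrm{hyb}}\setminus X^{\mathrm{hyb}}.$$

*Proof.* Cover $X$ by finitely many affine opens $U$. For each, choose generators $z_j$ of $\mathcal O(U)$. Put $\psi_U=\max(0,\max_j\log|z_j|)$ on $U^{\mathrm{hyb}}$, and $\psi_U=\infty$ elsewhere. This function is continuous on the open set $U^{\mathrm{hyb}}$, and its finite sublevel sets are compact. It is therefore continuous on $Y^{\mathrm{hyb}}$. Take $\varphi=\max(\mathrm{pr},\min_U\psi_U)$. ∎

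**Lemma 2.2.** *For every abelian sheaf $\mathcal G$ on $X^\urcorner$, one has $H^i(X^\urcorner,\mathcal G)=H^i(X^+,q^{-1}\mathcal G)$. In particular, $q^{-1}$ is fully faithful on coherent sheaves.*

*Proof.* The interiors of the compact sets $K_m=\{1/m\le\varphi\le m\}$ exhaust $X^+$. The fibres of $K_m\to X^\urcorner$ are compact intervals, and they are non-empty because $\varphi\ge\mathrm{pr}$. Proper base change gives $H^i(K_m,q^{-1}\mathcal G)=H^i(X^\urcorner,\mathcal G)$. These inverse systems are constant, so we may pass to the union. For the last assertion, apply the case $i=0$ to $\mathcal Hom$ sheaves. ∎

The next lemma is a form of [P, Thm. 2.31]. We include a short proof.

**Lemma 2.3.** *Coherent sheaves are locally constant along trajectories.*

*Moreover, let $W\subset V$ be two open subsets of $Y^{\mathrm{hyb}}$, or two open subsets of $Y_0$. Suppose that every trajectory meeting $V$ meets both $V$ and $W$ in non-empty intervals. Then $\mathcal H(V)\to\mathcal H(W)$ is bijective for every coherent $\mathcal H$ on $V$. Consequently, an isomorphism over $W$ between coherent sheaves on $V$ extends uniquely to an isomorphism over $V$.*

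*Proof.* On affine space, a germ of function is a uniform limit of rational functions $R_m$ on an open set $N$. We have $|R(y^\alpha)|=|R(y)|^\alpha$ for rational $R$, and the flow is open. So $(R_m)$ converges locally uniformly on the union of the trajectories meeting $N$.

The limit is flow-invariant, under the natural identification of the completed residue fields along a trajectory. If an invariant function vanishes near one point of a trajectory, it vanishes near all of them. Thus $\mathcal O$ is constant along trajectories. A coherent sheaf is locally the cokernel of a map of free modules on an affine space, so it is locally constant along trajectories.

Injectivity of $\mathcal H(V)\to\mathcal H(W)$ follows. Given $s\in\mathcal H(W)$, continuation along trajectories defines a germ $\tilde s_x$ at each $x\in V$. We check that these germs form a section.

Fix $x$, and choose $\alpha$ with $x^\alpha\in W$. As $W$ is open, we may assume that $\alpha\le1$ or $\mathrm{pr}(x^\alpha)<1$. The germs along the compact segment from $x$ to $x^\alpha$ come from a section $t$ on a neighbourhood of that segment, and $t=s$ near $x^\alpha$. For $y$ near $x$, the segment from $y$ to $y^\alpha$ lies in this neighbourhood and ends where $t=s$. Hence $\tilde s_y=t_y$.

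For the last assertion, apply the result to $\mathcal Hom$ sheaves. ∎

## 3. Local cohomology along $X^\beth$

Give $\mathbf A^{n+l}$ the coordinates $z_1,\dots,z_n,u_1,\dots,u_l$, and put
$$\Sigma=\{u_1=\dots=u_l=0\}\subset(\mathbf A^{n+l})^{\mathrm{hyb}},\qquad\Delta=\Sigma\cap\{\mathrm{pr}=0,\ |z_j|\le1\text{ for all }j\}.$$
By our convention, functions on $\Sigma$ are germs along $\Sigma$, so they depend on $u$ as well as $z$. By excision, cohomology with supports in a closed set makes sense for any sheaf defined near that set.

**Proposition 3.1.**

1. *If $k$ is complete, then $H^i_\Delta(\Sigma,\mathcal H)=0$ for all $i$ and every coherent sheaf $\mathcal H$ defined near $\Delta$.*
2. *If $l=0$ and $k$ is arbitrary, then $H^i_\Delta(\Sigma,\mathcal O)=0$ for $i\ne n+1$, and*
$$H^{n+1}_\Delta(\Sigma,\mathcal O)=\prod_{\nu\in\mathbf N_{\ge1}^n}\Lambda\,z^{-\nu}.$$

*Proof.* Choose $0<e<1$ and $R>1$ such that $\mathcal H$ is defined on the neighbourhood
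$$P=\Sigma\cap\{\mathrm{pr}\le e,\ |z_j|\le R\text{ for all }j\}$$
of $\Delta$. For $0<d<e$ and $1<r<R$, put
$$Q_0=P\cap\{\mathrm{pr}\ge d\},\qquad Q_j=P\cap\{|z_j|\ge r\}\quad(1\le j\le n),\qquad Q=\bigcup_{j=0}^nQ_j .$$
For $J\subset\{0,\dots,n\}$, let $Q_J=\bigcap_{j\in J}Q_j$, with $Q_\emptyset=P$. Each $Q_J$ is a box and a Weierstrass compact.

By (H2), the relative cohomology $H^*(P,Q;\mathcal H)$ is computed by the augmented Čech complex of this closed cover:
$$C^p(\mathcal H)=\bigoplus_{|J|=p}\mathcal H(Q_J),\qquad0\le p\le n+1 .$$
The functor $\mathcal H\mapsto C^\bullet(\mathcal H)$ is exact on coherent sheaves on $P$.

*The structure sheaf.* Decompose Laurent series according to the set $N\subset\{1,\dots,n\}$ of indices $j$ for which $z_j$ has a negative exponent. By (H3), this splits $C^\bullet(\mathcal O)$ into a direct sum of complexes $C^\bullet_N$.

Suppose that $j\in\{1,\dots,n\}\setminus N$. For series without negative powers of $z_j$, imposing $|z_j|\ge r$ does not change the convergence condition. So $\mathcal O(Q_J)_N\to\mathcal O(Q_{J\cup\{j\}})_N$ is bijective for every $J\not\ni j$. Thus $C_N^\bullet$ is, up to shift, the cone of an isomorphism, and is acyclic.

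For $N=\{1,\dots,n\}$, the complex has two terms $E\to\hat E$, in degrees $n$ and $n+1$. They consist of series
$$\sum_{\nu\in\mathbf N_{\ge1}^n,\ \mu\in\mathbf N^l}a_{\nu\mu}\,z^{-\nu}u^\mu,$$
with coefficients in $k$ for $E$ and in $\hat k$ for $\hat E$. The convergence condition is
$$\sum\max\bigl(|a_{\nu\mu}|^{d'},|a_{\nu\mu}|^{e'}\bigr)\,s^{-|\nu|}\delta^{|\mu|}<\infty$$
for some $e'\in(e,1]$, $s\in(1,r)$ and $\delta\in(0,1)$. Here $d'=0$ for $E$, and $d'$ is some element of $(0,d)$ for $\hat E$.

The key point is that this condition does not depend on $d'$. Indeed,
$$|a|^{e'}\le\max(|a|^{d'},|a|^{e'})\le1+|a|^{e'}\qquad\text{and}\qquad\sum s^{-|\nu|}\delta^{|\mu|}<\infty .$$
In both cases the condition is therefore $\sum|a_{\nu\mu}|^{e'}s^{-|\nu|}\delta^{|\mu|}<\infty$. So $E$ consists exactly of the elements of $\hat E$ with coefficients in $k$. Every class in $\Lambda$ has a representative of absolute value at most $1$, and hence
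$$\hat E/E=\prod_{\nu,\mu}\Lambda\,z^{-\nu}u^\mu.\tag{2}$$
This is the only cohomology of $C^\bullet(\mathcal O)$. It lies in degree $n+1$ and does not depend on $d$ or $r$.

*Arbitrary coherent sheaves.* If $k$ is complete, then $C^\bullet(\mathcal O)$ is acyclic. By (H2), there is an exact sequence $0\to\mathcal H'\to\mathcal O^m\to\mathcal H\to0$ of coherent sheaves on $P$. It gives $H^p(C^\bullet(\mathcal H))\cong H^{p+1}(C^\bullet(\mathcal H'))$. All the complexes vanish in degrees above $n+1$, so descending induction on $p$ shows that they are all acyclic.

*Passage to the limit.* Let $d\downarrow0$ and $r\downarrow1$. The interiors in $P$ of the compact sets $Q$ exhaust $P\setminus\Delta$. In both cases of the proposition, the transition maps between the groups $H^i(P,Q;\mathcal H)$ are isomorphisms. These groups therefore equal $H^i(P,P\setminus\Delta;\mathcal H)=H^i_\Delta(\Sigma,\mathcal H)$. ∎

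**Theorem 3.2.** *Let $k$ be complete, let $Y$ be a variety, and let $Z\subset Y$ be a closed subscheme. Let $\mathcal H$ be a coherent sheaf on a neighbourhood of $Z^\beth$ in $Y^{\mathrm{hyb}}$. Then*
$$H^i_{Z^\beth}\bigl(Z^{\mathrm{hyb}},\mathcal H|_{Z^{\mathrm{hyb}}}\bigr)=0\qquad\text{for all }i.$$

Here $\mathcal H$ need not be algebraic, and the restriction is topological.

*Proof.* For $U\subset Y$ open, consider the cohomology with supports in $(Z\cap U)^\beth$. These groups satisfy Mayer–Vietoris in $U$. Intersections of affine opens are affine. By induction on the size of an affine cover, and by excision, we may therefore assume that $Y$ is affine.

Choose generators $z_1,\dots,z_n$ of the algebra $\mathcal O(Y)$ and generators $u_1,\dots,u_l$ of the ideal of $Z$. They define a closed immersion $Y\to\mathbf A^{n+l}$, under which
$$Z^{\mathrm{hyb}}=Y^{\mathrm{hyb}}\cap\Sigma,\qquad Z^\beth=Y^{\mathrm{hyb}}\cap\Delta .$$
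The direct image of $\mathcal H$ is coherent near $\Delta$. Apply Proposition 3.1(1) to it. ∎

**Proof of Theorem A(1).** For coherent $F$, apply (H5), then Theorem 3.2 with $Z=Y=X$, then Lemma 2.2:
$$H^i(X,F)=H^i(X^{\mathrm{hyb}},F^{\mathrm{hyb}})=H^i(X^+,F^{\mathrm{hyb}})=H^i(X^\urcorner,F^\urcorner).$$
A quasi-coherent sheaf is a filtered colimit of coherent sheaves. Cohomology commutes with such colimits on the Noetherian space $X$ and on the compact Hausdorff space $X^\urcorner$. ∎

## 4. Algebraization and derived categories

In this section $k$ is complete. Choose a proper variety $Y\supset X$ such that $Y\setminus X$ is the support of an effective Cartier divisor $Z$, with ideal $I$. Let $\varphi$ be as in Lemma 2.1, and let $\mathcal F$ be a coherent sheaf on $X^+$.

Following the strategy of [P], we extend $\mathcal F$ across $Z$ and apply classical GAGA on $Y^{\mathrm{an}}$. The new step is to extend the resulting isomorphism to the trivially valued fibre, using Theorem 3.2.

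Call *chart* an affine open $U\subset Y$ on which $I$ has a generator $h$. Units of $\mathcal O(U)$ have absolute value $1$ on $U^\beth$. So the functions $|h|$ on the sets $U^\beth$ glue to a continuous function $\theta\colon Y_0\to[0,1]$, with $\theta^{-1}(0)=Z_0$ and $\theta^{-1}(1)=X^\beth$. For $W\subset Y$ open, put
$$D_W=W^\beth\cap\{\theta\le\tfrac12\},\qquad C_W=W^\beth\cap\{\theta=\tfrac12\}\subset X^+ .$$

For a chart $U$, these are Weierstrass compacts, and
$$\mathcal O(C_U)=\mathcal O(D_U)[1/h],\qquad\mathcal O(D_U)/(h^m)=\mathcal O(U)/(h^m).\tag{3}$$
To see this, embed $U$ in $\mathbf A^{n+1}$ by generators $z_1,\dots,z_n$ of $\mathcal O(U)$ and by $u=h$. By (H2), it suffices to treat the boxes defined by $\mathrm{pr}=0$, $|z_j|\le1$, and either $|u|\le\frac12$ or $|u|=\frac12$. A non-zero term $az^\nu u^j$ contributes at least $2^{-j}$ to the sum in (H3). For each $m$, a convergent series thus has only finitely many terms with $j<m$. Both identities follow.

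A *lattice over $W$* is a coherent sheaf $\mathcal L$ on $D_W$ without $I$-torsion, together with an isomorphism $\mathcal L|_{C_W}\cong\mathcal F|_{C_W}$. The next lemma adapts the usual construction of formal models [BL]; compare [P, Thm. 5.12].

**Lemma 4.1.** *There is a lattice over $Y$.*

*Proof.* Let $U$ be a chart. By (H2), $\mathcal F|_{C_U}$ is the cokernel of a matrix over $\mathcal O(C_U)$. Clearing denominators by (3) gives a coherent extension $\mathcal L'$ to $D_U$.

Let $\mathcal K_m$ be the kernel of $h^m$ on $\mathcal L'$. Multiplication by $h$ embeds $\mathcal K_{m+2}/\mathcal K_{m+1}$ in $\mathcal K_{m+1}/\mathcal K_m$. The supports of these quotients thus form a decreasing sequence of compact sets. Their intersection is empty, because the stalks are Noetherian. So $(\mathcal K_m)$ is stationary, and $\mathcal L'/\mathcal K_m$ is a lattice over $U$ for large $m$.

Now let $\mathcal L_1$ be a lattice over an open set $W$, and $\mathcal L_2$ a lattice over a chart $U$. It suffices to construct a lattice over $W\cup U$.

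By (1) and (3), we have $\mathcal H(C_V)=\mathcal H(D_V)[1/h]$ for every affine open $V\subset W\cap U$ and every coherent $\mathcal H$ on $D_V$. Apply this to $\mathcal Hom(\mathcal L_1,\mathcal L_2)$, on a finite affine cover of $W\cap U$. After replacing $\mathcal L_1$ by $I^m\mathcal L_1$ with $m$ large, the identification of the two lattices on each $C_V$ extends to a map $\mathcal L_1\to\mathcal L_2$ on $D_V$. Such extensions are unique, since $\mathcal L_2$ has no $h$-torsion. They therefore glue on $D_{W\cap U}$.

The kernel and cokernel of this map vanish on $C_{W\cap U}$, so they are killed by a power of $h$. The kernel is then zero. Hence, for some $a$,
$$h^a\mathcal L_2\subset\mathcal L_1\subset\mathcal L_2\qquad\text{on }D_{W\cap U}.$$

By (H2) and (3), the sheaf $\mathcal L_2/h^a\mathcal L_2$ equals $M^{\mathrm{hyb}}|_{D_U}$ for a coherent sheaf $M$ on $U$ killed by $h^a$. By (1) and (3), the modules $(\mathcal L_1/h^a\mathcal L_2)(D_V)$, for affine $V\subset W\cap U$, define a coherent subsheaf of $M|_{W\cap U}$. Extend it to a coherent subsheaf $M'\subset M$ on the Noetherian scheme $U$.

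The preimage of $M'^{\mathrm{hyb}}$ in $\mathcal L_2$ is a lattice over $U$ that agrees with $\mathcal L_1$ on $D_{W\cap U}$. Glue it to $\mathcal L_1$. ∎

**Proposition 4.2.** *There is a coherent sheaf $G$ on $Y$ with $G^{\mathrm{hyb}}|_{X^+}\cong\mathcal F$.*

*Proof.* **Step 1: extension across $Z$.** Let $\mathcal L$ be a lattice over $Y$. The isomorphism $\mathcal L\cong\mathcal F$ on the compact set $C_Y$ extends to $\{r<\theta\le\frac12\}$ for some $r\in(0,\frac12)$. By Lemma 2.3, applied in $Y_0$, we obtain an isomorphism on $\{0<\theta<\frac12\}$.

The compact sets $\{\mathrm{pr}=0,\ \varphi\ge t\}$ decrease to $Z_0$ as $t\to\infty$. Fix $t>0$ for which this set lies in $\{\theta<\frac12\}$. Extend $\mathcal L$ from this compact set to a neighbourhood in $Y^{\mathrm{hyb}}$. Likewise, extend the isomorphism from $\{\mathrm{pr}=0,\ t\le\varphi\le2t\}$ to a neighbourhood.

By compactness, for some $e\in(0,1)$ we get a coherent sheaf on $\{\mathrm{pr}<e,\ \varphi>t\}$, with an isomorphism to $\mathcal F$ on $\{\mathrm{pr}<e,\ t<\varphi<2t\}$. Lemma 2.3 extends the isomorphism to $\{\mathrm{pr}<e,\ t<\varphi<\infty\}$. Gluing gives a coherent sheaf $\overline{\mathcal F}$ on
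$$\Omega=\{\mathrm{pr}<e,\ \varphi>0\}\subset Y^{\mathrm{hyb}}$$
that agrees with $\mathcal F$ on $\Omega\cap X^+$.

**Step 2: classical GAGA.** Let $0<\varepsilon<e$. The set $\Omega$ contains the whole fibre $\mathrm{pr}^{-1}(\varepsilon)\cong Y^{\mathrm{an}}$. So there are a coherent sheaf $G$ on $Y$ and an isomorphism $G^{\mathrm{hyb}}\cong\overline{\mathcal F}$ on this fibre. By compactness, the isomorphism extends over an open interval around $\varepsilon$. By Lemma 2.3, it extends to an isomorphism
$$\gamma\colon G^{\mathrm{hyb}}\to\overline{\mathcal F}\qquad\text{on }\{0<\mathrm{pr}<e\}.$$

**Step 3: extension of $\gamma$.** As $Z$ is proper, $Z^\beth=Z_0$. Theorem 3.2 in degrees $0$ and $1$ shows that
$$\mathcal H\bigl(Z^{\mathrm{hyb}}\cap\{\mathrm{pr}<e\}\bigr)\longrightarrow\mathcal H\bigl(Z^{\mathrm{hyb}}\cap\{0<\mathrm{pr}<e\}\bigr)$$
is bijective for every coherent $\mathcal H$ on $\Omega$. Apply this to the $\mathcal Hom$ sheaves between $G^{\mathrm{hyb}}$ and $\overline{\mathcal F}$, and to their endomorphism sheaves. The germs of $\gamma$ and $\gamma^{-1}$ along $Z^{\mathrm{hyb}}$ extend to mutually inverse maps. We obtain an isomorphism $\gamma'$ along $Z^{\mathrm{hyb}}\cap\{\mathrm{pr}<e\}$.

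Fix $0<e'<e$. By compactness, for large $t'$ the map $\gamma'$ is defined and invertible on $\{\mathrm{pr}\le e',\ \varphi\ge t'\}$, and agrees with $\gamma$ on $\{\mathrm{pr}=e',\ \varphi\ge t'\}$. Every point of the first set with $\mathrm{pr}>0$ flows, inside that set, to the second. By local constancy along trajectories, $\gamma'=\gamma$ at all such points.

Thus $\gamma$ and $\gamma'$ glue to an isomorphism $G^{\mathrm{hyb}}\cong\mathcal F$ on
$$W=X^+\cap\bigl(\{0<\mathrm{pr}<e'\}\cup\{\mathrm{pr}<e',\ \varphi>t'\}\bigr).$$
Every trajectory in $X^+$ meets $W$ in a non-empty interval. This interval is given by $\mathrm{pr}<e'$ if the trajectory lies in $X_{>0}$, and by $\varphi>t'$ otherwise. Lemma 2.3 extends the isomorphism to $X^+$. ∎

**Proof of Theorem A(2).** Let $F,F'$ be coherent on $X$. Since $\pi$ is flat, $\mathcal Ext^j(F,F')^\urcorner=\mathcal Ext^j(F^\urcorner,F'^\urcorner)$. Theorem A(1) and the local-to-global spectral sequence give
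$$\operatorname{Ext}^j_X(F,F')\cong\operatorname{Ext}^j_{X^\urcorner}(F^\urcorner,F'^\urcorner)\qquad\text{for all }j.$$
By induction on cohomological amplitude, $\pi^*$ is fully faithful on $D^b_{\mathrm{coh}}(X)$. Its essential image is therefore a triangulated subcategory. It contains every coherent sheaf, by Proposition 4.2 and Lemma 2.2. So it is all of $D^b_{\mathrm{coh}}(X^\urcorner)$. ∎

## 5. Arbitrary valued fields: proof of Theorem B

Let $Y$ be proper and $G$ coherent on $Y$. By (H5), Lemma 2.2 and classical GAGA, restriction from $Y^{\mathrm{hyb}}$ to $Y_{>0}=Y^+$ induces the injection $H^i(Y,G)\to H^i(Y,G)\otimes_k\hat k$. Hence
$$H^{i+1}_{Y_0}(Y^{\mathrm{hyb}},G^{\mathrm{hyb}})=H^i(Y,G)\otimes_k\Lambda,\tag{4}$$
and the map from this group to $H^{i+1}(Y^{\mathrm{hyb}},G^{\mathrm{hyb}})$ is zero.

Now let $X,F,Y,G,I$ be as in the introduction, and put
$$T^i(X,F)=H^{i+1}_{X^\beth}(X^{\mathrm{hyb}},F^{\mathrm{hyb}}).$$
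By excision, the map $T^i(X,F)\to H^{i+1}(X^{\mathrm{hyb}},F^{\mathrm{hyb}})$ factors through the zero map above. Using (H5) and Lemma 2.2, the local cohomology sequence therefore breaks into exact sequences
$$0\to H^i(X,F)\to H^i(X^\urcorner,F^\urcorner)\to T^i(X,F)\to0 .$$

Excision also gives $T^i(X,F)=H^{i+1}_{X^\beth}(Y^{\mathrm{hyb}},(I^mG)^{\mathrm{hyb}})$ for every $m$. Enlarging the support to $Y_0$ and using (4), we obtain a map
$$\tau\colon T^i(X,F)\to H^i_c(X,F;\Lambda).$$
It remains to prove that $\tau$ is bijective. We use three facts.

- The sheaves $I^mG$ are cofinal among the coherent subsheaves of $G$ that equal $G$ on $X$. Any other cofinal system may be used instead.
- On inverse systems of finite-dimensional spaces $V_m$, the functor $\varprojlim(V_m\otimes\Lambda)=\operatorname{Hom}_k(\varinjlim V_m^*,\Lambda)$ is exact.
- Let $g\colon Y'\to Y$ be proper, and let $g^*G\to G'$ be a map of coherent sheaves. If both are isomorphisms over $X$, then $H^i(Y,I^mG)\to H^i(Y',I^mG')$ is an isomorphism of pro-objects [De, Ha].

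The maps in the last fact commute with $\tau$, by functoriality of cohomology with supports. Any two choices of $(Y,G)$ are connected by a chain of such maps. So we may choose $(Y,G)$ freely.

**Step 1: $X=\mathbf A^n$ and $F=\mathcal O$.** The case $n=0$ is (4). For $n\ge1$, take $Y=\mathbf P^n$ and $G=\mathcal O$, with $z_j=x_j/x_0$. For $m\geq 1$, the sheaf $I^m\cong\mathcal O(-m)$ has cohomology only in degree $n$. A basis is given by the standard Čech cocycles $z^{-\nu}$, with $\nu\in\mathbf N_{\ge1}^n$ and $|\nu|<m$.

Together with Proposition 3.1(2), this shows that the source and target of $\tau$ vanish for $i\ne n$. For $i=n$, both are $\prod_\nu\Lambda z^{-\nu}$. We check that $\tau$ is the identity up to sign.

Represent a class by $f=\sum a_\nu z^{-\nu}$, with $a_\nu\in\hat k$ and $|a_\nu|\le1$. Let
$$B=\{\mathrm{pr}>0,\ |z_j|\le1\text{ for all }j\}.$$
The sets $\{|z_j|>1\}$ cover $X_{>0}\setminus B$, and $f$ is a top-degree cocycle for this cover. It defines a class $\xi\in H^n_B(X_{>0},\mathcal O)$. The connecting map for the supports $\Delta\subset\Delta\cup B$ sends $\xi$, up to sign, to the class of $f$ in (2).

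By naturality of connecting maps, the $m$-th component of $\tau(f)$ is thus, up to sign, the image of $\xi$ in
$$H^n(Y_{>0},(I^m)^{\mathrm{hyb}})=H^n(Y,I^m)\otimes_k\hat k,$$
taken modulo $H^n(Y,I^m)$. This image is represented by $\pm f$ for the cover of $Y_{>0}$ by $V_0=X_{>0}$ and $V_j=\{|x_j|>|x_0|\}$. That cover refines the standard one.

On $V_1\cap\dots\cap V_n$, each $z_j^{-1}$ generates $I$ and has absolute value less than $1$. So $\sum_{|\nu|\ge m}a_\nu z^{-\nu}$ extends to a section of $I^m$ there, and is a coboundary. What remains is the standard cocycle $\sum_{|\nu|<m}a_\nu z^{-\nu}$, as required.

**Step 2: $X$ affine.** A short exact sequence of coherent sheaves on $X$ extends to a short exact sequence $0\to G'\to G\to G''\to0$ on $Y$. Consider
$$0\to G'\cap I^mG\to I^mG\to I^mG''\to0 .$$
By Artin–Rees, the left terms form a cofinal system for $G'$. These sequences give a long exact sequence for $H_c^*(X,-;\Lambda)$, with which $\tau$ is compatible up to sign.

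Finite free resolutions and the five lemma now prove bijectivity for all coherent sheaves on $\mathbf A^n$. For $X$ closed in $\mathbf A^n$, take for $Y$ its closure in $\mathbf P^n$ and push forward.

**Step 3: the general case.** Write $X=U\cup V$ with $U,V$ open. Let $I_1,I_2$ be ideals defining $Y\setminus U$ and $Y\setminus V$. Consider
$$0\to I_1^mG\cap I_2^mG\to I_1^mG\oplus I_2^mG\to I_1^mG+I_2^mG\to0.\tag{5}$$
The right terms form a cofinal system for $X$. By Artin–Rees, the left terms form one for $U\cap V$. So (5) gives a Mayer–Vietoris sequence for $H^*_c(-,F;\Lambda)$.

Let $\mathcal C$ be the Godement resolution of $G^{\mathrm{hyb}}$. The Mayer–Vietoris sequence for $T^*$ comes from
$$0\to\Gamma_{(U\cap V)^\beth}\mathcal C\to\Gamma_{U^\beth}\mathcal C\oplus\Gamma_{V^\beth}\mathcal C\to\Gamma_{X^\beth}\mathcal C\to0 .$$
The Godement functor is exact and commutes with restriction to open sets. Hence this sequence embeds termwise in the one obtained from (5) by analytifying, taking Godement resolutions and applying $\Gamma_{Y_0}$. These embeddings induce $\tau$.

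Thus $\tau$ is compatible, up to sign, with the two Mayer–Vietoris sequences. The five lemma and induction on the size of an affine cover finish the proof. ∎

## 6. Morphisms: proof of Theorem C

Since $k$ is complete, each closed point of $X$ has exactly one preimage under $\pi$. This preimage lies in $X^{\mathrm{an}}$, and we call it a *classical point*. It follows that an open set $U\subset X$ is determined by $\pi^{-1}(U)$. Since $\pi$ is flat, it also follows that $\mathcal O(U)\to\mathcal O(\pi^{-1}U)$ is injective, and that $\pi^*$ detects isomorphisms of coherent sheaves on $U$.

**(1)** Let $g\colon X^\urcorner\to X'$ be a morphism. Let $U'\subset X'$ be an affine open, and let $J$ be an ideal defining its complement. By Theorem A, the coherent ideal $J\mathcal O_{X^\urcorner}$ comes from an ideal on $X$. So $g^{-1}(U')=\pi^{-1}(U)$ for a unique open $U\subset X$.

A function $a\in\mathcal O(U')$ extends to a map $J^m\to\mathcal O_{X'}$ for some $m$. Write $g^*(J^m)\cong M^\urcorner$ with $M$ coherent on $X$. By Theorem A, the pullbacks of this map and of the inclusion $J^m\subset\mathcal O_{X'}$ come from maps $\alpha,\iota\colon M\to\mathcal O_X$. The map $\iota$ is invertible on $U$, and $g^*a$ is the pullback of $\alpha\iota^{-1}\in\mathcal O(U)$.

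Thus $\mathcal O(U')\to\mathcal O(\pi^{-1}U)$ takes values in the subring $\mathcal O(U)$. Hence $g|_{\pi^{-1}U}$ factors through a unique morphism $U\to U'$. As $U'$ varies, the sets $U$ cover $X$, because they contain all closed points. By uniqueness, the morphisms glue. The last assertion of (1) follows from Yoneda's lemma.

**(2)** For proper $f$, the morphism $f^\urcorner$ preserves the boundary, because it is induced by a map commuting with $\mathrm{pr}$. It determines $f$ by (1).

Conversely, let $g\colon X^\urcorner\to X'^\urcorner$ preserve the boundary. By (1), there is a unique $f\colon X\to X'$ with $\pi'g=f\pi$, where $\pi'\colon X'^\urcorner\to X'$ is the projection. Then $g$ and $f^{\mathrm{an}}$ agree on classical points. These are dense in $X^{\mathrm{an}}$, and $X'^\urcorner$ is Hausdorff, so the two continuous maps agree on $X^{\mathrm{an}}$.

At a classical point, the two homomorphisms of analytic local rings agree on the algebraic local ring, which has the same completion. By Krull's intersection theorem, they are equal. An analytic function is determined by its germs at classical points, so $g=f^{\mathrm{an}}$ on $X^{\mathrm{an}}$ as morphisms.

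We have $g^{-1}(X'^{\mathrm{an}})=X^{\mathrm{an}}$, and $X^\urcorner$ is compact. So $f^{\mathrm{an}}$ is topologically proper. Factor $f$ as a dense open immersion $X\subset\overline X$ followed by a proper morphism. Then $X^{\mathrm{an}}$ is both closed and dense in $\overline X^{\mathrm{an}}$. Hence $X=\overline X$, and $f$ is proper.

Finally, $g$ and $f^\urcorner$ agree on the dense open set $X^{\mathrm{an}}$, so they agree as continuous maps. They agree as morphisms, because a function on an open subset of $X^\urcorner$ is determined by its restriction to $X^{\mathrm{an}}$ [P, Prop. 5.13]. ∎
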